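\documentclass[onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathcal{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\ol}{\overline}
\begin{document}

\title{On the eikosiheptaplet and the rest of the exotic tower}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive closed expressions, valid for arbitrary $N_c$, for the one-meson decay widths of all rigid rotator multiplets of the chiral quark-soliton model. They contain a channel missing from earlier studies, $27_{1/2}\to27_{3/2}$, which adds $160$--$390$ MeV to the width of $\Theta_{27}$ and is the largest mode of $\Delta_{27}$. For $N_c=3$, in the chiral limit and for vanishing $\Theta^+$ width, we prove that every multiplet other than $8$, $10$, $\ol{10}$, $27_{3/2}$ and $\ol{35}_{3/2}$ is broader than the decuplet. For large $N_c$ a narrow $\Theta^+$ implies that the total width of every fixed multiplet is $\mathcal O(1/N_c^2)$. This suppression is lost when the quantum numbers reach $N_c^{2/3}$.
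\end{abstract}

\maketitle

\section{Introduction}

Rigid rotator quantization of the chiral quark-soliton model ($\chi$QSM) produces an infinite tower of exotic baryons and treats all of them as stable. For the antidecuplet this is supported by a cancelation in the decay constant $G_{\ol{10}}$ \cite{DPP}, which is exact in the nonrelativistic limit (NRL) for any $N_c$ \cite{MP}. Prasza{\l}owicz and Goeke \cite{PG} asked how far up the tower the description can be trusted, and proposed the $\Delta$ width as the critical value. They examined the eikosiheptaplet (27-plet). They found that $27_{3/2}$ is moderately narrow, and that $27_{1/2}$ has large widths to the antidecuplet, which nevertheless vanish for $N_c\to\infty$. In this paper we treat the whole tower.

As in Refs.~\cite{ANW,DPP,PG}, the emission of a meson $\varphi$ is described by the operator $3p_\varphi^i\hat O_{\varphi i}$, where
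\begin{equation}
\hat O_{\varphi i}=G_0D_{\varphi i}-G_1\sum_{\beta,\gamma=4}^{7}d_{i\beta\gamma}D_{\varphi\beta}S_\gamma-\frac{G_2}{\sqrt3}D_{\varphi8}S_i .
\label{op}
\end{equation}
Here $D$ is the octet Wigner matrix and $S_\alpha$ are the body-fixed SU(3) generators, of which $S_{1,2,3}$ form the spin.

Matrix elements of (\ref{op}) have been calculated one transition at a time. Among exotic multiplets they are known for $\ol{10}$ and $27$ at arbitrary $N_c$ \cite{MP,PP}, for $35$ at $N_c=3$ \cite{WuMa}, and for the heavy $\ol{15}$ \cite{KPPY}. Each of these calculations met a suppressed coupling. Leading order relations between pentaquark widths follow from the $1/N_c$ expansion \cite{JM1}. For the full tower the quantum numbers and masses are known \cite{DP,JM2}, and Diakonov and Petrov \cite{DP} argued that the rotator fails only when the exoticness is of order $N_c$. For the SU(2) rotator the widths are known to grow as the cube of the spin \cite{DP2} (see also \cite{DHM}).

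We go beyond these works in four respects. Firstly, one formula, Eq.~(\ref{master}), gives the decay constants between all pairs of different representations and locates all their NRL zeros. Secondly, we calculate the transitions between different spins in one representation. They are absent from Refs.~\cite{PG,PP} and substantially change the widths of $27_{1/2}$. Thirdly, we apply the criterion of Ref.~\cite{PG} to all multiplets at $N_c=3$, in the chiral limit with $G_{\ol{10}}=0$. At most five pass it. One of them is the heptaquark $\ol{35}_{3/2}$, which for the main parameter set of Ref.~\cite{PG} is narrower than $27_{3/2}$. Finally, we obtain matching upper and lower bounds on the total widths at large $N_c$.

All statements refer to the rigid rotator with the operator (\ref{op}) and SU(3) symmetric wave functions. We do not address the objections to this framework \cite{Cohen,Weigel} or the experimental status of $\Theta^+$ \cite{twenty}.

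Section II fixes the notation. In Sect.~III we derive the decay constants between different representations, and in Sect.~IV those within one representation. Total widths are studied in Sect.~V for $N_c=3$ and in Sect.~VI for large $N_c$. Section VII is a summary. Group-theoretical factors are calculated in the Appendix.

\section{General formalism}

We write $N$ for $N_c$, take it odd, and put $\sigma=S(S+1)$. Greek indices run from 1 to 8 unless stated otherwise. One has $[S_\alpha,D_{\varphi\beta}]=if_{\alpha\beta\gamma}D_{\varphi\gamma}$, and the flavor generators are $T_\varphi=-D_{\varphi\alpha}S_\alpha$. On a multiplet $\R=(p,q)$ the $S_\alpha$ act in the conjugate representation $\ol\R$. Physical states have $S_8=-N/(2\sqrt3)$, and their masses in the chiral limit are
\begin{equation}
M=M_{cl}+\frac{\sigma}{2I_1}+\frac{C_2-\sigma-N^2/12}{2I_2}.
\label{mass}
\end{equation}

It is convenient to label $\R$ by
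\begin{equation}
\ell_1=\frac{2p+q}{3}+1,\quad \ell_2=\frac{q-p}{3},\quad \ell_3=-\frac{p+2q}{3}-1,\qquad \kappa_n=\ell_n-\frac N6 .
\end{equation}
Then $\sum\ell_n=0$ and $C_2=\frac12\sum\ell_n^2-1$. In terms of $j=p/2$ and the exoticness $E$, defined as in Ref.~\cite{DP} by $p+2q=N+3E$,
\begin{equation}
\kappa_1=\frac E2+j+1,\qquad \kappa_2=\frac E2-j,\qquad \kappa_3=-\frac N2-E-1 .
\end{equation}
The $\kappa_n$ and $S$ are half-odd integers, and the allowed spins \cite{JM2} are
\begin{equation}
|\kappa_2|\le S\le\min(\kappa_1,-\kappa_3)-1 .
\label{spins}
\end{equation}

Meson emission either leaves $\R$ unchanged or shifts $\kappa_a\to\kappa_a+1$ and $\kappa_b\to\kappa_b-1$. We call the latter transition $(ab)$ and denote the third label, which does not change, by $\kappa_c$. The energy release is
\begin{equation}
\omega=M-M'=\frac{\sigma-\sigma'}{2I_1}+\frac{\kappa_b-\kappa_a-1-\sigma+\sigma'}{2I_2}.
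\label{omega}
\end{equation}

The width formula and the Goldberger-Treiman relation are those of Ref.~\cite{PG}:
\begin{equation}
\Gamma=\frac{p_\varphi^3}{8\pi MM'}\,\ol{\mathcal A^2},\qquad G_n=\frac{M+M'}{3f_\varphi}\,\bar G_n .
\label{width}
\end{equation}
Summed over all flavor channels, $\ol{\mathcal A^2}$ equals $9\W$, where
\begin{equation}
\W(\R_S\to\R'_{S'})=\frac13\sum_{\varphi,i}\big\|P_{\R'S'}\hat O_{\varphi i}\psi\big\|^2 .
\end{equation}
Here $\psi$ is any normalized state of $\R_S$ and $P_{\R'S'}$ projects on the final multiplet. Orthogonality of $D$, together with $\sum_{i}\sum_{\beta=4}^7d_{i\beta\gamma}d_{i\beta\gamma'}=\frac34\delta_{\gamma\gamma'}$ for $\gamma,\gamma'=4,\dots,7$, gives the sum rule
\begin{equation}
\sum_{\R',S'}\W=G_0^2+\frac14G_1^2\Big(C_2-\sigma-\frac{N^2}{12}\Big)+\frac19G_2^2\,\sigma .
\label{sumrule}
\end{equation}

Numerical values below are obtained by substituting in our formulae the main fit of Ref.~\cite{PG}, taken at the center of its range, where $G_{\ol{10}}=0$:
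\begin{equation}
(\bar G_0,\bar G_1,\bar G_2)=(1.897,\,1.558,\,0.68),\quad
\frac1{I_1}=152.4\text{ MeV},\quad \frac1{I_2}=608.7\text{ MeV}-2.9\,\Sigma_{\pi N}.
\label{fit}
\end{equation}

\section{Decay constants for arbitrary multiplets}

Let $X_\alpha$ be the part of $D_{\varphi\alpha}$ that maps $\R$ to $\R'$. Extending the sum in (\ref{op}) to all eight values of the indices and using the value of $S_8$, we get
\begin{equation}
\hat O_{\varphi i}=\Big(G_0-\frac N6G_1\Big)X_i-G_1d_{i\beta\gamma}X_\beta S_\gamma+\frac{G_1-G_2}{\sqrt3}X_8S_i .
\label{op2}
\end{equation}
For a transition $(ab)$ the three terms are proportional, because of the identities
\begin{equation}
X_\alpha S_\alpha=0,\qquad d_{\alpha\beta\gamma}X_\beta S_\gamma=\frac{\ell_c}{2}X_\alpha .
\label{ident}
\end{equation}
The first one holds since $T_\varphi$ does not change $\R$.

To prove the second we treat the octet as a part of $3\otimes\bar3$, as in the theory of characteristic identities \cite{Green}. The generators of $3$ and $\bar3$ act on a $3\times3$ matrix $m$ as $F_\gamma m=\lambda_\gamma m/2$ and $\bar F_\gamma m=-m\lambda_\gamma/2$. Hence
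\[
(F_\gamma-\bar F_\gamma)\lambda_\alpha=d_{\alpha\beta\gamma}\lambda_\beta+\tfrac23\delta_{\alpha\gamma}.
\]
At fixed flavor indices define a covariant map $\Pi:3\otimes\bar3\otimes\ol\R\to\ol{\R'}$ by $\Pi(\lambda_\alpha\otimes\psi)=X_\alpha\psi$ and $\Pi(1\otimes\psi)=0$. Then
\[
d_{\alpha\beta\gamma}X_\beta S_\gamma\psi=\Pi\big[(F\cdot S-\bar F\cdot S)(\lambda_\alpha\otimes\psi)\big].
\]
The representation $\ol{\R'}$ occurs in the triple product once. If $\bar3$ is coupled first, the intermediate representation is the conjugate of $\R$ with a box added in row $a$, and its Casimir is $C_2+\ell_a+\frac13$. If $3$ is coupled first, a box is removed from row $b$, and the Casimir is $C_2-\ell_b+\frac13$. On $\ol{\R'}$ we therefore have $2\bar F\cdot S=\ell_a-1$ and $2F\cdot S=-\ell_b-1$. Since $\ell_a+\ell_b=-\ell_c$, this proves (\ref{ident}).

Now take $\alpha=8$ in the second identity and use the first to eliminate $\sum_{\beta=4}^7X_\beta S_\beta$. This gives $\frac32X_iS_i-\frac12X_8S_8=\frac{\sqrt3}{2}\ell_cX_8$, that is $X_iS_i=\kappa_cX_8/\sqrt3$. The operator $X_8S_i$ does not change the spin. Between states of equal spin the projection theorem gives
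\begin{equation}
X_i=\frac{\kappa_c}{\sigma}\,\frac{X_8S_i}{\sqrt3}.
\label{proj}
\end{equation}
Inserting (\ref{ident}) and (\ref{proj}) in (\ref{op2}) we find $\hat O_{\varphi i}=G\,X_i$, where
\begin{equation}
\boxed{\;G=G_0-\frac{N+2\kappa_c}{4}\,G_1+\delta_{SS'}\,\frac{S(S+1)}{\kappa_c}\,(G_1-G_2).\;}
\label{master}
\end{equation}

Consequently $\W=wG^2$. As shown in the Appendix, the weights $w$ for $S'=S+1$, $S$ and $S-1$ are
\begin{align}
w_+&=\frac{(\kappa_a+S+1)(\kappa_a+S+2)(\kappa_b-S-1)(\kappa_b-S-2)\,[(S+1)^2-\kappa_c^2]}{6(S+1)(2S+1)\,\mathcal D},\nonumber\\
w_0&=\frac{(\kappa_a-S)(\kappa_a+S+1)(\kappa_b+S)(\kappa_b-S-1)\,\kappa_c^2}{6S(S+1)\,\mathcal D},\label{w}\\
w_-&=\frac{(\kappa_a-S)(\kappa_a-S+1)(\kappa_b+S)(\kappa_b+S-1)\,[S^2-\kappa_c^2]}{6S(2S+1)\,\mathcal D},\nonumber
\end{align}
with $\mathcal D=(\kappa_a-\kappa_b)(\kappa_a-\kappa_b+1)(\kappa_a-\kappa_c)(\kappa_c-\kappa_b)$. All labels refer to the initial state. For a single flavor channel $\ol{\mathcal A^2}$ is $9wG^2$ times the squared isoscalar factor of $8\otimes\R'\to\R$.

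Examples are given in Table~\ref{tG}. Equation (\ref{master}) reproduces the seven $N_c$ dependent constants of Refs.~\cite{MP,PP} and the four constants of $35$ in Ref.~\cite{WuMa}. With $N=2$ it gives the three heavy baryon constants of Ref.~\cite{KPPY}.

\begin{table}[ht]
\caption{Decay constants and weights for $N_c=3$.}
\label{tG}
\begin{tabular}{|l|c|c|l|}\hline
transition & $\kappa_c$ & $9w$ & $G$\\\hline
$10\to8$ & $-5/2$ & $6/5$ & $G_{10}=G_0+G_1/2$\\
$\ol{10}\to8$ & $3/2$ & $3/5$ & $G_{\ol{10}}=G_0-G_1-G_2/2$\\\hline
$27_{3/2}\to8$ & $-1/2$ & $4/9$ & $G_{27}=G_0-G_1/2$\\
$27_{3/2}\to10$ & $5/2$ & $25/72$ & $G_0-G_1/2-3G_2/2$\\
$27_{3/2}\to\ol{10}$ & $-7/2$ & $5/9$ & $G_0+G_1$\\\hline
$27_{1/2}\to8$ & $-1/2$ & $2/45$ & $G_0-2G_1+3G_2/2$\\
$27_{1/2}\to10$ & $5/2$ & $2/9$ & $G_0-2G_1$\\
$27_{1/2}\to\ol{10}$ & $-7/2$ & $49/72$ & $G_0+11G_1/14+3G_2/14$\\\hline
$\ol{35}_{3/2}\to\ol{10}$ & $1/2$ & $3/7$ & $G_0-G_1$\\
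$\ol{35}_{3/2}\to27_{1/2}$ & $5/2$ & $3/14$ & $G_0-2G_1$\\
$\ol{35}_{3/2}\to27_{3/2}$ & $5/2$ & $3/7$ & $G_0-G_1/2-3G_2/2$\\
$\ol{35}_{3/2}\to64_{5/2}$ & $-9/2$ & $9/5$ & $G_0+3G_1/2$\\\hline
\end{tabular}
\end{table}

The weights agree with Ref.~\cite{PG} except for $27_{3/2}\to\ol{10}$, where that paper has $5/3$ instead of $5/9$. Our value also follows from the isoscalar factor tabulated there: $9w=3\cdot\frac{10}{27}\cdot\frac12$. The channel is closed for the states studied in Ref.~\cite{PG}, so their widths are unaffected.

In the NRL one has $(G_0,G_1,G_2)=(N+2,4,2)\,G_*$ with a common factor $G_*$ \cite{MP}. Equation (\ref{master}) then factorizes:
\begin{equation}
G=2(1-\kappa_c)\,G_*\quad(S'\ne S),\qquad
G=\frac{2(\kappa_c+S)(S+1-\kappa_c)}{\kappa_c}\,G_*\quad(S'=S).
\end{equation}
If the exoticness changes, $\kappa_c$ is $\kappa_1$ or $\kappa_2$ and does not contain $N$. The leading power of $N$ therefore cancels in \emph{every} such transition. By (\ref{spins}), $G$ vanishes if and only if
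\begin{equation}
S'=S\quad\text{and}\quad\big(\,c=1,\ S=j+E/2\quad\text{or}\quad c=2,\ S=j-E/2\,\big).
\label{zeros}
\end{equation}
The three zeros discussed in Ref.~\cite{PG} belong to these two infinite families. So does $35_{3/2}\to10$, whose smallness was noticed in Ref.~\cite{WuMa}.

\section{Decay constants within the eikosiheptaplet}

Let now $\R'=\R$ and $S'=S\pm1$. A representation that carries two spins has $pq\ne0$, and so admits exactly two independent octet operators \cite{Okubo}. In the body frame they are $S_\alpha$ and $V_\alpha=d_{\alpha\beta\gamma}S_\beta S_\gamma$. In flavor space they are $T_\varphi$ and $U_\varphi=d_{\varphi\beta\gamma}T_\beta T_\gamma$. Invariance of the $d$ tensor gives $U_\varphi=D_{\varphi\alpha}V_\alpha$. We also need (see the Appendix)
\begin{equation}
d_{\alpha\beta\gamma}V_\beta S_\gamma=\mu S_\alpha,\qquad \mu=\tfrac13C_2+\tfrac14 .
\label{mu}
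\end{equation}

Write $X_\alpha=\mathsf a_\varphi S_\alpha+\mathsf b_\varphi V_\alpha$ and contract with $S_\alpha$ and with $V_\alpha$. This gives
\begin{equation}
\begin{pmatrix}\mathsf a_\varphi\\ \mathsf b_\varphi\end{pmatrix}
=\mathcal C^{-1}\begin{pmatrix}-T_\varphi\\U_\varphi\end{pmatrix},\qquad
\mathcal C=\begin{pmatrix}C_2&C_3\\C_3&\mu C_2\end{pmatrix},
\end{equation}
where $C_3=S_\alpha V_\alpha=-\frac32\ell_1\ell_2\ell_3$ is the cubic Casimir of $\ol\R$. In (\ref{op2}) only the terms with $V_i$ change the spin, so
\begin{equation}
\hat O_{\varphi i}=(n_1\mathsf a_\varphi+n_2\mathsf b_\varphi)V_i,\qquad n=\Big(-G_1,\ G_0-\frac N6G_1\Big).
\label{opdiag}
\end{equation}
With $t=\max(S,S')$, the Appendix gives
\begin{equation}
\mathcal V=\sum_i\|P_{S'}V_i\psi\|^2=\frac{(\kappa_1^2-t^2)(t^2-\kappa_2^2)(\kappa_3^2-t^2)}{4t(2S+1)} .
\label{V}
\end{equation}
The positive matrix $\mathcal C$ is also the Gram matrix of $(-T,U)$. Therefore
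\begin{equation}
\W=\frac{\mathcal V}{3}\,n^T\mathcal C^{-1}n\ \ge\ \frac{\mathcal V}{3}\,\frac{G_1^2}{C_2},
\label{Wdiag}
\end{equation}
where the last step is the Cauchy-Schwarz inequality. No choice of $G_0$ or $G_2$ can make these transitions vanish. Equations (\ref{master}), (\ref{w}) and (\ref{Wdiag}) cover all one-meson decays in the chiral limit.

For $27_{1/2}\to27_{3/2}$ at $N=3$ we have $C_2=8$, $C_3=0$ and $\mathcal V=20/3$. Hence
\begin{equation}
\ol{\mathcal A^2}=20\sum\Big|\Big\langle B'\Big|\frac{3}{70}G_{27}U_\varphi+\frac18G_1T_\varphi\Big|B\Big\rangle\Big|^2,
\qquad 9\W=\frac67G_{27}^2+\frac52G_1^2 ,
\label{A27}
\end{equation}
where the sum runs over the final isospin states. The flavor matrix elements are listed in the Appendix.

Table~\ref{t27} gives all open channels of this type for the states studied in Ref.~\cite{PG}. As there, symmetry breaking is kept in the phase space. We use $m_\pi=140$, $m_K=495$, $f_\pi=93$ and $f_K=115$ MeV, and the baryon masses of that paper.

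\begin{table}[ht]
\caption{Widths in MeV for $27_{1/2}\to27_{3/2}+\varphi$ with the parameters (\ref{fit}). The last three rows are the input masses of spin 1/2 and 3/2 from Ref.~\cite{PG}.}
\label{t27}
\begin{tabular}{|l|l|c|c|c|}\hline
 & $\ol{\mathcal A^2}$ & $\Sigma_{\pi N}=42$ & $55$ & $73$\\\hline
$\Theta\to\pi\Theta$ & $40\,(3G_{27}/28+G_1/8)^2$ & 394 & 281 & 159\\\hline
$\mathrm N\to\pi\mathrm N$ & $15\,(19G_{27}/140+G_1/8)^2$ & 200 & 113 & 35\\
$\mathrm N\to\pi\Delta$ & $12\,G_{27}^2/49$ & 33 & 24 & 15\\
$\mathrm N\to\ol K\Theta$ & $50\,(3G_{27}/140+G_1/8)^2$ & 68 & 4 & $-$\\\hline
$\Delta\to\pi\Delta$ & $75\,(G_{27}/28+G_1/8)^2$ & 631 & 572 & 495\\
$\Delta\to\pi\mathrm N$ & $6\,G_{27}^2/49$ & 24 & 18 & 10\\
$\Delta\to\ol K\Theta$ & $20\,(3G_{27}/28-G_1/8)^2$ & 7 & 3 & 0.1\\\hline\hline
\multicolumn{2}{|l|}{$M_\Theta$} & 1999, 1568 & 1965, 1578 & 1919, 1593\\
\multicolumn{2}{|l|}{$M_{\mathrm N}$} & 2158, 1715 & 2087, 1717 & 1988, 1721\\
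\multicolumn{2}{|l|}{$M_\Delta$} & 2213, 1721 & 2165, 1688 & 2098, 1642\\\hline
\end{tabular}
\end{table}

The antidecuplet is thus not the only large channel of $27_{1/2}$. For $\Theta_{27}$ the new mode is 40--60\% of the one to $\pi\Theta^+$. For $\Delta_{27}$ it exceeds the largest mode of Ref.~\cite{PG}, $\pi\mathrm N_{\ol{10}}$, which reaches at most 614, 541 and 449 MeV for the three values of $\Sigma_{\pi N}$.

\section{Total widths for three colors}

Let $N=3$ and take the chiral limit, with the masses (\ref{mass}), massless mesons and a common $f_\varphi$. Assume that $G_1\neq0$ and
\begin{equation}
G_{\ol{10}}=0,\qquad 0\le\tau\equiv\frac{G_2}{G_1}\le\frac12,\qquad \eta\equiv\frac{I_1}{I_2}\ge\frac52,\qquad 7.5\le M_8I_1\le8 .
\label{range}
\end{equation}
The parameters (\ref{fit}) with the octet mass $M_8=1151$ MeV give $\tau=0.44$, $2.6\le\eta\le3.2$ and $M_8I_1=7.55$. The second fit of Ref.~\cite{PG} has $\tau=0.18$, and the NRL has $\tau=\frac12$. We shall prove the following statement.

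\emph{Under the conditions (\ref{range}) every multiplet other than $8$, $10$, $\ol{10}$, $27_{3/2}$ and $\ol{35}_{3/2}$ has a larger total width than the decuplet.}

We measure energies in units of $1/I_1$. Up to a common factor, the partial width (\ref{width}) is
\begin{equation}
\hat\Gamma=\frac{(M+M')^2}{4MM'}\,p_\varphi^3\,\frac{\W}{G_{10}^2}\ \ge\ p_\varphi^3\,\frac{\W}{G_{10}^2},\qquad
p_\varphi=\frac{\omega(2M'+\omega)}{2(M'+\omega)} .
\end{equation}
The momentum increases with both $\omega$ and $M'$. The decuplet has $\omega=\frac32$ and $w=\frac2{15}$, so $\hat\Gamma_{10}<0.36$. It suffices to find channels that exceed this number.

Write $(\kappa_1,\kappa_2,\kappa_3)=(x,y,-z)$, so that $z=x+y+\frac32$. Equations (\ref{master}) and (\ref{mass}) become
\begin{equation}
\frac{G}{G_{10}}=\frac{\frac12+\tau-\kappa_c+2\delta_{SS'}(1-\tau)\sigma/\kappa_c}{3+\tau},\qquad
M=M_8+\frac12\Big(\sigma-\frac34\Big)+\frac\eta2\,d ,
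\end{equation}
with $d=C_2-\sigma-\frac94$. The commutation relations give $\sum_{\beta=4}^7S_\beta^2\ge-\sqrt3S_8$, which means $d\ge0$. Thus $M'\ge7.5$ always. If $x=S+1$, then $d=(S+y)(y+\frac52)$.

\emph{Spin not maximal.} If $S$ is below the upper limit in (\ref{spins}), we use the decay to spin $t=S+1$ in the same representation. Here $\omega=(\eta-1)t\ge\frac32t$ and $M'\ge7.125+\frac12t(t+1)>4t$, so $p_\varphi^3>2.17\,t^3$. Both $\xi=x^2-t^2$ and $\zeta=z^2-t^2$ are at least $2t+1$. Since $|y|\le t-1$,
\[
t^2-y^2\ge2t-1,\qquad 2C_2\le\xi+\zeta+3t^2-2t-\tfrac74 .
\]
It follows that $\xi\zeta/C_2\ge8(2t+1)/(6t+1)$. With $G_1/G_{10}\ge\frac47$ and $t\ge\frac32$, Eq.~(\ref{Wdiag}) gives
\begin{equation}
\hat\Gamma>2.17\cdot\frac{16}{49}\cdot\frac{2t^2(2t+1)}{3(6t+1)}>0.42 .
\end{equation}

\emph{Maximal spin, $y\ne\frac12$.} Now $x=S+1$ for $y\ge-\frac32$, and $z=S+1$ for $y\le-\frac32$. We use one channel with $S'=S-1$. With $m=\max(x,z)$, Eqs.~(\ref{w}) and (\ref{omega}) give
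\begin{align}
|y|<S,\ (31):&\quad w=\frac13\,\frac{m+S-1}{m+S+1}\,\frac{S-y}{x-y}\,\frac{S+y}{z+y}, &\omega&=S+\frac\eta2(m-S),\label{w31}\\
y=-S,\ (21):&\quad w=\frac{2S-1}{3(3S+\frac12)}, &\omega&=S+\frac\eta2\Big(S-\frac32\Big),\\
y=S,\ (32):&\quad w=\frac{2S-1}{3(3S+\frac72)}, &\omega&=S+\frac\eta2\Big(S+\frac32\Big).
\end{align}
The resulting bounds are collected in Table~\ref{tb}. In its second row the last three fractions in (\ref{w31}) are at least $\frac45,\frac23,\frac12$. In the fifth row they are at least $\frac45,\frac12,\frac12$, and the final multiplet has $d\ge12$. In the other rows $w$ increases with $S$. Every entry in the last column exceeds $0.36$.

\begin{table}[ht]
\caption{Lower bounds for the multiplets of maximal spin.}
\label{tb}
\begin{tabular}{|l|c|c|c|c|c|}\hline
class & $\omega$ & $M'$ & $w$ & $|G/G_{10}|$ & $\hat\Gamma$\\\hline
$y=-S\le-5/2$ & $5/2$ & 7.5 & $1/6$ & 1 & 1.7\\
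$-S<y\le-5/2$ & $7/2$ & 7.5 & $4/45$ & 1 & 2.2\\
$y=-3/2,\ S\ge5/2$ & $15/4$ & 7.5 & $2/21$ & $2/3$ & 1.2\\
$y=-1/2,\ S\ge5/2$ & 5 & 7.5 & $3/32$ & $1/3$ & 0.66\\
$3/2\le y<S$ & $15/2$ & 24 & $1/15$ & $1/7$ & 0.39\\
$y=S\ge3/2$ & $21/4$ & 7.5 & $1/12$ & $3/7$ & 1.1\\\hline
\end{tabular}
\end{table}

\emph{Maximal spin, $y=\frac12$, $S\ge\frac52$.} Here we add two channels: $(31)$ with $S'=S-1$ and $(32)$ with $S'=S$. Both have $\omega\ge S+\frac{15}4$ and $M'\ge16.5$. Their combined strength is
\begin{equation}
\frac{\W}{G_{10}^2}=\frac{A\tau^2+B(1-2\tau)^2}{(3+\tau)^2}\ \ge\ \frac{4}{49}\Big(\frac4A+\frac1B\Big)^{-1},
\end{equation}
where the numerator has been minimized over $\tau$, and
\[
A=\frac{(S+1)(2S-1)}{3(S+2)(2S+7)},\qquad
B=\frac{(S+1)(2S+3)}{3S(S+2)}\;\frac{(2S+1)(S-\frac12)^2}{(2S+5)(2S+7)} .
\]
The first fraction in $B$ exceeds $\frac23$, while the second one and $A$ increase with $S$. For $S\ge\frac72$ we have $A\ge\frac9{77}$, $B\ge\frac27$ and $p_\varphi^3>231$, so $\hat\Gamma>0.49$.

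For $S=\frac52$ we have $A=\frac7{81}$, $B=\frac{112}{675}$ and $p_\varphi^3>156$, which contributes more than $0.24$. The channel $(32)$ with $S'=\frac32$ has $\omega=\frac52$, $M'>16.5$, $w=\frac{56}{2025}$ and $|G/G_{10}|\ge\frac57$. It adds more than $0.17$, so $\hat\Gamma>0.41$.

The only multiplets left have maximal spin $S\le\frac32$ and $y=-\frac32,\pm\frac12$. These are the five listed above, and the proof is complete.

The last two of them are really comparable with the decuplet. All their open channels appear in Table~\ref{tG}. For the parameters (\ref{fit}) and $\Sigma_{\pi N}=42$, 55, 73 MeV we obtain
\begin{equation}
\frac{\Gamma(27_{3/2})}{\Gamma(10)}\simeq1.4,\ 1.2,\ 1.0,\qquad
\frac{\Gamma(\ol{35}_{3/2})}{\Gamma(10)}\simeq1.1,\ 0.7,\ 0.5 .
\end{equation}
The multiplet $\ol{35}_{3/2}$ has $E=2$ and contains states of strangeness $+2$. Its masses were discussed in Ref.~\cite{Kop}. It is narrow because both channels with large phase space are suppressed. The coupling to $\ol{10}$ equals $G_{\ol{10}}+\frac12G_2$, and the coupling to $27_{3/2}$ is one of the NRL zeros (\ref{zeros}).

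\section{Total widths for large $N_c$}

We stay in the chiral limit and take $M_{cl},I_{1,2}\propto N$ and $G_{1,2}\propto N^{1/2}$, with $G_1\ne0$. Let $\Lambda=1+E+j\le\epsilon N$ for a small constant $\epsilon$. By (\ref{omega}), transitions that raise $E$ are closed, those that conserve $E$ have $\omega=\mathcal O(\Lambda/N)$, and those that lower $E$ have $\omega=N/(4I_2)+\mathcal O(\Lambda/N)$.

Consider first $E\to E-1$, that is $a=3$. Replacing each factor of (\ref{w}) that contains $\kappa_3$ by its leading term changes every weight by a factor $1+\mathcal O(\Lambda/N)$. To this accuracy
\begin{equation}
3N(w_++w_0+w_-)=\frac{\sigma+(\kappa_b-1)(\kappa_b-2)-2\kappa_c^2}{\kappa_b-\kappa_c},\qquad
3Nw_0=\frac{\kappa_c^2\,[\kappa_b(\kappa_b-1)-\sigma]}{\sigma(\kappa_b-\kappa_c)} .
\end{equation}
Put $g=G_0-\frac N4G_1$, $k=\frac12G_1$ and $h=G_1-G_2$, so that $G=g-k\kappa_c+\delta_{SS'}h\sigma/\kappa_c$. We add the transitions $(31)$ and $(32)$, using $\kappa_1+\kappa_2=E+1$ and writing $\nu=\kappa_1\kappa_2$. All partial widths are nonnegative, so the relative error carries over to the sum:
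\begin{equation}
\Gamma_{E\to E-1}=\frac{3\mathcal Q}{8\pi NM_{cl}^2}\Big(\frac{N}{4I_2}\Big)^3\big[1+\mathcal O(\Lambda/N)\big],
\label{Gdown}
\end{equation}
where
\begin{align}
\mathcal Q={}&3Eg^2+2g\big[(k+h)(\nu+\sigma)-2kE(E+2)\big]-2kh\big[\nu+(E+1)\sigma\big]+E\sigma h^2\nonumber\\
&+k^2\big[2E(E+1)(E+2)-(E+1)\sigma-(4E+1)\nu\big].
\end{align}
For the antidecuplet $\mathcal Q=3G_{\ol{10}}^2$. If $g\sim N^{3/2}$, the first term dominates. The width (\ref{Gdown}) of any fixed exotic multiplet is then $E\,\Gamma_{\ol{10}}\,[1+\mathcal O(1/N)]$, which is of order $N^0$.

Suppose instead that $\Theta^+$ is narrow, in the sense that the leading power cancels in $G_{\ol{10}}$. This means $g=\mathcal O(N^{1/2})$, and includes the NRL. \emph{Then, for $I_1\ne2I_2$, there are positive constants $c_{1,2}$, $\Lambda_0$ and $\epsilon$, independent of $N$ and of the multiplet, such that the total width obeys}
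\begin{equation}
c_1\frac{\Lambda^3}{N^2}\le\Gamma\le c_2\frac{\Lambda^3}{N^2}\qquad\text{for}\quad\Lambda_0\le\Lambda\le\epsilon N .
\label{bounds}
\end{equation}
\emph{The upper bound holds also for $\Lambda<\Lambda_0$ and for $I_1=2I_2$.}

For the upper bound note that $\mathcal Q=\mathcal O(N\Lambda^3)$. The decays that conserve $E$ have $p_\varphi^3=\mathcal O(\Lambda^3/N^3)$, and their total strength is $\mathcal O(N^3)$ by (\ref{sumrule}). Both classes therefore contribute $\mathcal O(\Lambda^3/N^2)$.

For the lower bound we collect the cubic terms:
\begin{equation}
\mathcal Q=E\big[k^2(E^2+4j^2-2S^2)+(k-h)^2S^2\big]+\mathcal O(N\Lambda^2).
\end{equation}
The allowed quantum numbers fill the cone $|j-E/2|\le S\le j+E/2$, on which $E^2+4j^2\ge2S^2$. The cubic form is nonnegative there. It can vanish only on the two rays $E=0$, $S=j$ and $E=2j=S$. Outside any fixed conical neighborhoods of these rays it is bounded below by a constant times $N\Lambda^3$, and (\ref{Gdown}) gives the claim.

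Near the rays we use the transitions $(21)$ with $S'=S-1$ and $(12)$ with $S'=S+1$. Their decay constant is $G_0+\frac12(E+1)G_1\sim N^{3/2}$. For $1\ll\Lambda\ll N$ both weights approach
\[
\frac{(S-\kappa_2)^2(S+\kappa_1)^2}{12S^2(\kappa_1-\kappa_2)^2},
\]
which tends to $\frac13$ along both rays. The two energy releases are $\pm[S/I_1+(j-S)/I_2]+\mathcal O(1/N)$. The bracket equals $S/I_1$ on the first ray and $S[1/I_1-1/(2I_2)]$ on the second. In sufficiently small neighborhoods one of the two decays is therefore open with $\omega\sim\Lambda/N$. Its width is of order $\Lambda^3/N^2$, which proves (\ref{bounds}).

\section{Summary}

We have calculated the one-meson widths of all multiplets of the SU(3) rigid rotator in closed form. Between different representations the decay constant depends on the multiplets only through their spins and the one label $\kappa_c$ that the transition leaves unchanged. This explains the cancelations found case by case in Refs.~\cite{DPP,MP,PP,WuMa} and gives the complete list (\ref{zeros}) of NRL zeros. Transitions between different spins in one representation cannot cancel. They make $27_{1/2}$ considerably broader than estimated in Ref.~\cite{PG}.

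For large $N_c$, the suppression found in Refs.~\cite{PG,PP} for particular decays of the eikosiheptaplet extends to the total width of every fixed multiplet, provided that $\Theta^+$ is narrow. In the range of Eq.~(\ref{bounds}) the width tends to zero if and only if $E+j=o(N_c^{2/3})$. At $E\sim N_c^{2/3}$ it is already comparable with the distance between neighboring bands. This happens well before the scale $E\sim N_c$ at which the soliton is deformed \cite{DP}.

For $N_c=3$ the criterion of Ref.~\cite{PG} leaves at most three exotic multiplets: $\ol{10}$, $27_{3/2}$ and $\ol{35}_{3/2}$. This result assumes the chiral limit and $G_{\ol{10}}=0$. Meson masses, representation mixing or a finite $\Theta^+$ width may change the list.

\appendix
\section{Group-theoretical factors}

The Clebsch-Gordan coefficients of $8\otimes(p,q)$ have long been tabulated \cite{KLM}. Here we obtain the symmetric form (\ref{w}) from the standard Gelfand-Tsetlin formulae \cite{GT,BL}, which we first restate.

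Consider states of $\R$ with hypercharge $Y$ and isospin $S$. Put $\kappa_n=\ell_n-Y/2$, $t=S+1$ and $\pi_a=\prod_{n\ne a}(\kappa_a-\kappa_n)$. The squared isoscalar factors for adding a quark in row $a$ are
\begin{equation}
\frac{(\kappa_a-S)(\kappa_a+S+1)}{\pi_a}\quad(s\text{ quark}),\qquad
\frac{(\kappa_a+t)\prod_{n\ne a}(t-\kappa_n)}{2t\,\pi_a}\quad(u\text{ quark},\ S\to S+\tfrac12).
\label{fund}
\end{equation}
The generator that turns $s$ into $u$ connects the highest states of isospin $S$ and $S+\frac12$ with the squared matrix element
\begin{equation}
\frac1{2t}\prod_n|t-\kappa_n| .
\label{ladder}
\end{equation}
The expressions for $\bar s$, $\bar d$ and for the generator that turns $d$ into $s$ follow from $\kappa_n\to-\kappa_n$.

The matrix element of $D_{\varphi\alpha}$ is $\sqrt{\dim\R/\dim\R'}$ times a flavor and a body-frame Clebsch-Gordan coefficient. The squared flavor coefficients add up to $\dim\R'/\dim\R$. Hence $\sum_\varphi\|X_\alpha\psi\|^2$ is the squared norm of the projection of the body-frame state $|\alpha\rangle\otimes\psi$ on the final representation. After conjugation it can be evaluated in $\R$ at $Y=N/3$.

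For $S'=S+1$ we add $\pi^+=u\bar d$ to the highest isospin state. After the first step $\kappa_n\to\kappa_n+\delta_{na}-\frac12$ and $t\to t+\frac12$. The product of the two factors (\ref{fund}) is
\[
\frac{(\kappa_a+t)(\kappa_a+t+1)(t-\kappa_b)(t-\kappa_b+1)(t^2-\kappa_c^2)}{2t(2t+1)\,\mathcal D}.
\]
Multiplying by the spin factor $(2S'+1)/[3(2S+1)]$ we get $w_+$. The quantity $(2S+1)\,w\dim\R$ is symmetric under the exchange of initial and final states, and $\dim\R=\frac12\prod_{m<n}(\kappa_m-\kappa_n)$. This gives $w_-$.

For $S'=S$ we add $s\bar s$, whose octet part has squared norm $\frac23$. After the first step $\kappa_a\to\kappa_a+1$, so
\[
\sum_\varphi\|X_8\psi\|^2=\frac{3}{2\mathcal D}(\kappa_a-S)(\kappa_a+S+1)(\kappa_b+S)(\kappa_b-S-1).
\]
By (\ref{proj}), $w_0$ is $\kappa_c^2/(9\sigma)$ times this expression.

The spin-changing part of $V_1+iV_2$ is the product of the two generators described by (\ref{ladder}). Between the highest states of spin $t-1$ and $t$ its square is $\prod_n|t^2-\kappa_n^2|/[2t(2t+1)]$. The Wigner-Eckart factor $(2t+1)/[2(2S+1)]$ then gives (\ref{V}).

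To obtain (\ref{mu}) we contract the SU(3) identity \cite{MSW}
\[
d_{\alpha\beta\rho}d_{\gamma\delta\rho}+d_{\alpha\gamma\rho}d_{\beta\delta\rho}+d_{\alpha\delta\rho}d_{\beta\gamma\rho}
=\tfrac13(\delta_{\alpha\beta}\delta_{\gamma\delta}+\delta_{\alpha\gamma}\delta_{\beta\delta}+\delta_{\alpha\delta}\delta_{\beta\gamma})
\]
with $S_\beta S_\gamma S_\delta$. Reordering with the help of $d_{\alpha\gamma\rho}d_{\beta\delta\rho}f_{\gamma\delta\lambda}=\frac56f_{\alpha\beta\lambda}$ gives $3d_{\alpha\beta\gamma}V_\beta S_\gamma-\frac54S_\alpha=(C_2-\frac12)S_\alpha$.

Finally we list the flavor matrix elements needed in (\ref{A27}). In the eikosiheptaplet the definition of $U_8$, the relation $U_\varphi T_\varphi=0$ and the eighth component of the flavor version of (\ref{mu}) give
\[
\sqrt3\,U_8=\tfrac32I(I+1)-4-\tfrac38Y^2,\qquad U_iT_i=\tfrac14Y\big[9+I(I+1)-\tfrac14Y^2\big].
\]
Within an isospin multiplet $\sum|T|^2=I(I+1)$ and $U_i=uT_i$, with $u=\frac52,\frac{19}6,\frac56$ for $\Theta$, N, $\Delta$. For $\mathrm N\to\pi\Delta$ and $\Delta\to\pi\mathrm N$ only $U$ contributes, and (\ref{V}) gives $\sum|U|^2=\frac{20}3$ and $\frac{10}3$. For kaons $[T_8,U_\varphi]=[U_8,T_\varphi]$, so $U_\varphi=uT_\varphi$ with $u=(U_8'-U_8)/(T_8'-T_8)$. This yields $u=\frac12$ for $\mathrm N\to\ol K\Theta$ and $u=-\frac52$ for $\Delta\to\ol K\Theta$. The corresponding values of $\sum|T|^2$, from (\ref{ladder}), are $\frac52$ and $1$.

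\end{document}
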